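\documentclass[letterpaper]{article}
\usepackage[top=3cm,bottom=2.5cm,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\mn}{\mathit{min}}
\newcommand{\lc}{\mathit{left}}
\newcommand{\rc}{\mathit{right}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\old}{\mathit{old}}
\newcommand{\op}{\mathit{op}}
\newcommand{\uOp}{\mathit{uOp}}

\title{A Simpler Lock-free Binary Trie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary trie stores a subset of $\{0,\dots,u-1\}$. It answers \textsc{Search} in $O(1)$ steps and performs \textsc{Insert}, \textsc{Delete} and \textsc{Predecessor} in $O(\log u)$ steps. Ko proved that it has a linearizable, lock-free implementation in which \textsc{Search} still takes $O(1)$ steps in the worst case and the other operations take $O(c^2+\log u)$ amortized steps, where $c$ measures contention.

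We give a short, self-contained proof of this theorem, using a different implementation. It needs only read, write and CAS, and its bounds depend only on point contention. Updates take effect at the leaves and are then propagated into an immutable, path-compressed copy of the set at the root. This copy can be wrong only about the keys of unfinished updates. Those keys are kept in one list, and \textsc{Predecessor} looks them up at the leaves.
\end{abstract}

\section{Introduction}\label{sec:intro}

The dynamic predecessor problem is to maintain a set $S\subseteq U=\{0,\dots,u-1\}$ under four operations. The \emph{updates} \textsc{Insert}$(x)$ and \textsc{Delete}$(x)$ replace $S$ by $S\cup\{x\}$ and $S\setminus\{x\}$, respectively. \textsc{Search}$(x)$ reports whether $x\in S$. \textsc{Predecessor}$(y)$ returns $\max(\{-1\}\cup\{x\in S : x<y\})$.

The binary trie is an elementary sequential solution. Let $u\ge 2$ and $b=\lceil\log_2 u\rceil$. Take a perfect binary tree of height $b$ and number its leaves $0,1,\dots$ from left to right. Write $U_t$ for the set of keys whose leaves lie in the subtree of node $t$. Each node $t$ holds one bit, which says whether $S\cap U_t$ is non-empty. \textsc{Search} inspects one leaf, an update repairs the bits on one path, and \textsc{Predecessor} walks up one path and down another.

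Making this structure concurrent without slowing down \textsc{Search} is harder. If \textsc{Search} looks only at a leaf, then an update becomes visible while the nodes above that leaf are still out of date. A \textsc{Predecessor} operation that meets $c$ such updates could finish them, or restart its traversal after each one, but either remedy can cost $\Theta(c\log u)$ steps.

Ko~\cite{Ko24} showed that this product can be avoided. His main theorem gives a deterministic, linearizable, lock-free implementation from read, write, CAS and AND. In it, \textsc{Search} takes $O(1)$ steps in the worst case, \textsc{Insert} has amortized cost $O(\dot c(\op)^2+\log u)$, and \textsc{Delete} and \textsc{Predecessor} have amortized cost $O(\dot c(\op)^2+\tilde c(\op)+\log u)$. Here $\dot c(\op)$ is the point contention of the operation $\op$ and $\tilde c(\op)$ is its overlapping-interval contention; both are defined in Section~\ref{sec:model}. The algorithm has more than two hundred lines of pseudocode, and its proof has more than fifty lemmas.

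\medskip
\textbf{Our contribution:}
We prove Ko's theorem with about thirty lines of pseudocode and four short lemmas. No earlier result is used as a black box. The statement we obtain (Theorem~\ref{thm:main}) is slightly stronger: \textsc{Search} takes two reads, each of the other three operations has amortized cost $O(\dot c(\op)^2+\log u)$, and AND is not needed.

\medskip
\textbf{Techniques:}
We start from the trie of Fatourou and Ruppert~\cite{FR24}, in which each node points to an immutable tree of the keys below it. They linearize an update when it reaches the root. We linearize it when it writes its leaf, which makes \textsc{Search} trivial. The tree at the root may then be out of date, so each update keeps its key in a shared list while it works. This gives the invariant on which correctness rests:
\begin{quote}
\emph{The tree at the root agrees with the leaves on every key that is not in the list.}
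\end{quote}
Consequently, $S$ is determined by $O(\dot c)$ pointers: the list, the root, and the leaves of the listed keys. \textsc{Predecessor} reads these pointers until it sees the same values twice. A retry involves no traversal of the trie, so its cost is independent of $u$. The operation then searches the immutable tree once, skipping the listed keys. We keep the trees path-compressed, so skipping $k$ keys adds only $O(k)$ nodes to this search, rather than $O(k\log u)$.

\medskip
Sections~\ref{sec:model} and~\ref{sec:related} cover the model and earlier work. Section~\ref{sec:versioned} presents the trie of immutable trees. Section~\ref{sec:lockfree} adds the list and proves the theorem, and Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

We work in the asynchronous shared memory model of~\cite{Ko24}. Finitely many processes, each performing one operation at a time, communicate through registers and CAS objects. Each of our variables holds a single key or pointer. The instruction $\mathrm{CAS}(X,p,q)$ \emph{succeeds} if $X=p$, in which case it sets $X$ to $q$ and returns \textsc{True}. Otherwise it changes nothing and returns \textsc{False}. A \emph{step} is one read, write or CAS. In particular, initializing or reading one field of a record is a step. An \emph{execution} is a sequence of steps, and a \emph{configuration} is the state of the system between steps. An operation is \emph{active} in a configuration if it has taken its first step but not its last.

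Records are allocated dynamically. As in~\cite{Ko24,FR24}, a new record is distinct from all earlier ones, and memory reclamation is treated as a separate matter.

An implementation is \emph{linearizable}~\cite{HW90} if, in each execution, every completed operation and some of the others can be assigned points within their execution intervals so that performing them sequentially in that order gives the same responses. It is \emph{lock-free} if infinitely many operations complete in every infinite execution.

Let $\dot c(C)$ be the number of \textsc{Insert}, \textsc{Delete} and \textsc{Predecessor} operations active in configuration $C$. The \emph{point contention} $\dot c(\op)$ is the maximum of $\dot c(C)$ over the configurations in which $\op$ is active. The \emph{overlapping-interval contention} $\tilde c(\op)$, which appears only in Ko's bounds, is the largest number of such operations that overlap any one update concurrent with $\op$. An assignment of \emph{amortized costs} to operations is valid if the number of steps in each finite execution is at most the total cost of the operations invoked in it.

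\section{Related Work}\label{sec:related}

To our knowledge, Ko's proof~\cite{Ko24} is the only previous proof of the theorem. It begins with a wait-free \emph{relaxed} trie, whose predecessor query may fail when updates interfere. To recover from a failure, it uses two sorted lock-free lists of updates, a list of predecessor operations, notifications from updates to those operations, and two predecessor queries embedded in a deletion. Much of the proof shows that the information gathered from these sources, at different times, yields an answer that was correct at one time. That issue does not arise here, because our \textsc{Predecessor} obtains a description of the whole set in a single configuration. Malek~\cite{Malek24} implemented Ko's algorithm and evaluated it experimentally.

Fatourou and Ruppert~\cite{FR24} gave a wait-free trie in which all four operations take $O(\log u)$ steps. They also gave a variant that keeps balanced trees at the nodes and answers queries in $O(\log|S|)$ steps, with slower updates. In both, every query, including a search, must start at the root. Their method was later extended to balanced search trees~\cite{WSR26}. The update procedure of Section~\ref{sec:versioned} is theirs, except that we write leaves directly and omit tree nodes that have one child, as in Morrison's Patricia trees~\cite{Morrison68}. Refreshing each node twice, and the argument behind Lemma~\ref{lem:propagate}, go back to Afek, Dauber and Touitou~\cite{ADT95}; see also Jayanti~\cite{Jayanti02}.

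The idea that queries can compensate for unfinished updates by reading their announcements appears in Ko's paper. It also appears in the lock-based trees of Sela and Petrank~\cite{SP24}, which use timestamps and version lists to answer aggregate queries such as sums.

Our remaining tools are classical. Changing a small object by copying it and swinging a pointer is Herlihy's method~\cite{Herlihy93}. Reading several variables twice to obtain a consistent view is the double collect of Afek et al.~\cite{AADGMS93}. Charging a failed attempt to the step that spoiled it is standard in amortized analyses of lock-free structures~\cite{FomR04,Ko24}. What is new is the combination, and the fact that it suffices for Ko's bounds.

\section{Versioned Binary Trie}\label{sec:versioned}

This section describes the wait-free component of our implementation and proves the two facts about it that we need.

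\subsection{Representation}

A \emph{version} $v$ is an immutable record with fields $(\mn,\lc,\rc)$. It represents a set of keys $K(v)$ and has one of three forms:
\begin{itemize}
\item an \emph{empty} version $(\infty,\bot,\bot)$, with $K(v)=\emptyset$;
\item a \emph{singleton} $(x,\bot,\bot)$, with $K(v)=\{x\}$;
\item a \emph{fork} $(\ell.\mn,\ell,r)$, with $K(v)=K(\ell)\cup K(r)$, where $\ell$ and $r$ are non-empty versions and every key of $K(\ell)$ is smaller than every key of $K(r)$.
\end{itemize}
We identify a record with a pointer to it. A non-empty version $v$ is the root of a binary tree whose singletons list $K(v)$ in increasing order, and $v.\mn=\min K(v)$.

The trie itself is an array $V$ indexed by the nodes of the perfect binary tree. In place of a bit, $V[t]$ holds a pointer to a version, which is initially empty. We write $V[x]$ for the entry of the leaf with key $x$. In every configuration, the set represented is defined by the leaves:
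\[
S=\{x\in U : V[x].\mn=x\}.
\]

\subsection{Algorithm Description and Pseudocode}

The pseudocode is in Figure~\ref{fig:trie}. \textsc{TrieUpdate}$(x,m)$ is called with $m=x$ to insert $x$ and with $m=\infty$ to delete it. It writes the leaf and then refreshes each proper ancestor twice, so it takes $O(\log u)$ steps. A refresh of $t$ tries to replace $V[t]$ by the join of the versions at the children of $t$. \textsc{Join} creates exactly one record, and it creates a branching only if both arguments are non-empty. \textsc{Largest}$(v,y,a)$ searches $v$ from right to left for a key below $y$ that does not occur in the immutable list $a$.

\begin{figure}[ht]
\begin{algorithmic}[1]
\Function{TrieUpdate}{$x,m$}
  \State $V[x]\gets$ new version $(m,\bot,\bot)$ \label{ln:write}
  \For{each proper ancestor $t$ of leaf $x$, from the bottom up}
    \State \textsc{Refresh}$(t)$; \textsc{Refresh}$(t)$
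  \EndFor
\EndFunction
\Statex
\Function{Refresh}{$t$}
  \State $\old\gets V[t]$
  \State $\ell\gets V[t.\lc]$; $r\gets V[t.\rc]$
  \State CAS$(V[t],\old,\textsc{Join}(\ell,r))$
\EndFunction
\Statex
\Function{Join}{$\ell,r$}
  \State \textbf{if} $\ell.\mn=\infty$ \textbf{then return} new version $(r.\mn,r.\lc,r.\rc)$
  \State \textbf{if} $r.\mn=\infty$ \textbf{then return} new version $(\ell.\mn,\ell.\lc,\ell.\rc)$
  \State \textbf{return} new version $(\ell.\mn,\ell,r)$
\EndFunction
\Statex
\Function{Largest}{$v,y,a$}
  \State \textbf{if} $v.\mn\ge y$ \textbf{then return} $-1$
  \State \textbf{if} $v.\lc=\bot$ \textbf{then return} ($-1$ if $v.\mn$ occurs in $a$, and $v.\mn$ otherwise) \label{ln:member}
  \State $z\gets\textsc{Largest}(v.\rc,y,a)$
  \State \textbf{if} $z\neq-1$ \textbf{then return} $z$ \textbf{else return} \textsc{Largest}$(v.\lc,y,a)$
\EndFunction
\algstore{code}
\end{algorithmic}
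\caption{The versioned binary trie.}
\label{fig:trie}
\end{figure}

\subsection{Proof of Correctness}

If all keys of $\ell$ are smaller than all keys of $r$, then \textsc{Join}$(\ell,r)$ is a version that represents $K(\ell)\cup K(r)$. Its height exceeds the larger of their heights by at most one. Induction on the height of $t$ gives the first part of the following observation. The second part holds because every write and every successful CAS stores a newly created record.

\begin{observation}\label{obs:versions}
Every value of $V[t]$ is a version whose keys lie in $U_t$ and whose height is at most the height of $t$. Moreover, $V[t]$ never returns to an earlier value.
\end{observation}

The first lemma says that a node can be wrong about a key only while that key is being updated. In particular, when no update is in progress, $V[t]$ is non-empty exactly when the sequential trie has bit 1 at $t$.

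\begin{lemma}\label{lem:propagate}
Let $x\in U_t$, and let $C$ be a configuration in which no call of \textsc{TrieUpdate} with key $x$ is in progress. Then, in $C$, $x\in K(V[t])$ if and only if $x\in S$.
\end{lemma}

\begin{proof}
If $V[x]$ is not written before $C$, then $x\notin S$. Since \textsc{Join} introduces no keys, no version stored in $V$ contains $x$ either.

Otherwise, let $\tau$ be the call of \textsc{TrieUpdate} that performed the last write to $V[x]$ before $C$. By hypothesis, $\tau$ has finished by $C$. Call a version \emph{accurate} if it agrees about $x$ with the version that $\tau$ wrote, and hence with $S$ in $C$. Let $t_0,\dots,t_b$ be the path from leaf $x$ to the root; it contains $t$. Let $C_0$ be the configuration just after $\tau$'s write. For $i\ge1$, let $C_i$ be the configuration just after $\tau$'s second \textsc{Refresh}$(t_i)$. We show by induction on $i$ that $V[t_i]$ is accurate in every configuration from $C_i$ to $C$. For $i=0$, this follows from the choice of $\tau$.

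Let $i\ge 1$, and let $C'$ be any configuration from $C_i$ to $C$. During each of $\tau$'s two calls of \textsc{Refresh}$(t_i)$, some CAS on $V[t_i]$ succeeds: either $\tau$'s own, or one that makes $\tau$'s fail. Hence the last two successful CAS steps on $V[t_i]$ before $C'$, say $s_1$ followed by $s_2$, both occur after $C_{i-1}$.

Consider the call of \textsc{Refresh} that performs $s_2$. Its variable $\old$ holds the pointer stored by $s_1$, so, by Observation~\ref{obs:versions}, it read $V[t_i]$ after $s_1$. It therefore read $V[t_{i-1}]$ between $C_{i-1}$ and $C$, and obtained an accurate version by the induction hypothesis. The version it read from the other child of $t_i$ does not contain $x$, again by Observation~\ref{obs:versions}. So the join of the two is accurate, and this join is the value of $V[t_i]$ in $C'$.
\end{proof}

The second lemma is purely sequential, since versions and lists never change. It is the only place where path compression matters.

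\begin{lemma}\label{lem:largest}
Let $v$ be a version of height at most $b$, and let $a$ be a list of $k$ keys. Then \textsc{Largest}$(v,y,a)$ returns
\[
\max\bigl(\{-1\}\cup\{x\in K(v) : x<y \text{ and } x\notin a\}\bigr)
\]
and takes $O(k^2+\log u)$ steps.
\end{lemma}

\begin{proof}
The return value follows by induction on the height of $v$, because the keys on the right of a fork exceed those on its left. Call this value $z$.

Say that a version $w$ is \emph{entered} if \textsc{Largest} is called on it and $w.\mn<y$. Each entered version $w$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $\min K(w)<y\le\max K(w)$;
\item[(ii)] $z\in K(w)$;
\item[(iii)] every key of $K(w)$ occurs in $a$.
\end{enumerate}
Indeed, if (i) and (iii) are false, then the call on $w$ returns a key, which is passed up unchanged as the final result.

The key sets of the versions at any one depth are disjoint and ordered from left to right. So, at each depth, at most one version satisfies (i) and at most one satisfies (ii). The versions in the tree that satisfy (iii) form a forest with at most $k$ singletons, in which each fork has two children. There are therefore at most $2k$ of them. In total, at most $2(b+1)+2k$ versions are entered.

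Only a call on an entered version makes further calls, and it makes at most two. Thus there are $O(b+k)$ calls. Each takes $O(1)$ steps, apart from the $O(k+1)$ steps needed to traverse $a$ on line~\ref{ln:member}. That line is reached at most $k+1$ times, because the singletons have distinct keys and the first one not found in $a$ ends the search.
\end{proof}

\section{Lock-free Binary Trie}\label{sec:lockfree}

We now give the four operations, prove that they are linearizable, and bound their cost.

\subsection{Algorithm Description and Pseudocode}

There is one more shared variable, a CAS object $A$. It points to an immutable linked list of keys, which is initially empty and may contain repetitions. For a list $a$, the expressions $a+x$ and $a-x$ denote \emph{newly created} copies of $a$ with one occurrence of $x$ added or removed. Building either takes $O(|a|+1)$ steps. Each list has its own header record, so even two empty lists have different addresses.

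The pseudocode is in Figure~\ref{fig:ops}. \textsc{Insert}$(x)$ is \textsc{Update}$(x,x)$, and \textsc{Delete}$(x)$ is \textsc{Update}$(x,\infty)$. An update adds its key to the list, updates the trie, and removes its key. \textsc{Predecessor} performs a double collect of the list, the root and the listed leaves. It takes the listed keys from their leaves and all other keys from the root.

\begin{figure}[ht]
\begin{algorithmic}[1]
\algrestore{code}
\Function{Search}{$x$}
  \State $v\gets V[x]$; \textbf{return} $(v.\mn=x)$ \label{ln:search}
\EndFunction
\Statex
\Function{Update}{$x,m$}
  \State \textbf{repeat} $a\gets A$ \textbf{until} CAS$(A,a,a+x)$ \label{ln:announce}
  \State \textsc{TrieUpdate}$(x,m)$
  \State \textbf{repeat} $a\gets A$ \textbf{until} CAS$(A,a,a-x)$ \label{ln:withdraw}
\EndFunction
\Statex
\Function{Predecessor}{$y$}
  \Repeat
    \State $a\gets A$; let $x_1,\dots,x_k$ be the entries of $a$ \label{ln:readA}
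    \State $v\gets V[\rt]$; \textbf{for} $i=1,\dots,k$ \textbf{do} $v_i\gets V[x_i]$ \label{ln:collect}
  \Until{$A=a$ and $V[\rt]=v$ and $V[x_i]=v_i$ for all $i$} \Comment{read each again} \label{ln:validate}
  \State $z\gets\textsc{Largest}(v,y,a)$ \label{ln:largest}
  \State \textbf{return} $\max\bigl(\{z\}\cup\{x_i : x_i<y \text{ and } v_i.\mn=x_i\}\bigr)$ \label{ln:return}
\EndFunction
\end{algorithmic}
\caption{The operations of the lock-free binary trie.}
\label{fig:ops}
\end{figure}

\subsection{Linearizability}

An update is \emph{announced} from its successful CAS on line~\ref{ln:announce} until its successful CAS on line~\ref{ln:withdraw}. These are the only steps that change $A$. Each stores a new list that differs from the current one by one occurrence of the update's key. This gives the following.

\begin{observation}\label{obs:list}
In every configuration $C$, the list $A$ consists of the keys of the announced updates, with one entry for each update. In particular, its length is at most $\dot c(C)$. Moreover, the pointer $A$ never returns to an earlier value.
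\end{observation}

\begin{lemma}\label{lem:linearizable}
The implementation is linearizable.
\end{lemma}

\begin{proof}
Linearize each update that performs the write to $V[x]$ on line~\ref{ln:write} at that write. These are the only steps that affect $S$, and each has the effect that its operation specifies. So, in every configuration, $S$ is the set produced by the updates linearized so far. Linearize each completed \textsc{Search}$(x)$ at its read of $V[x]$. Its response is correct by the definition of $S$.

Linearize each completed \textsc{Predecessor}$(y)$ at the configuration $C$ just after it finishes line~\ref{ln:collect} for the last time. Each variable tested on line~\ref{ln:validate} was read with the same value before and after $C$. By Observations~\ref{obs:versions} and~\ref{obs:list}, it did not change in between. Hence, in $C$, we have $A=a$, $V[\rt]=v$ and $V[x_i]=v_i$ for all $i$.

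A listed key $x_i$ therefore belongs to $S$ in $C$ if and only if $v_i.\mn=x_i$. If $x\notin a$, then no update with key $x$ is announced in $C$, so no \textsc{TrieUpdate} with key $x$ is in progress. By Lemma~\ref{lem:propagate}, such a key belongs to $S$ in $C$ if and only if $x\in K(v)$. Thus, in $C$,
\[
S=\{x\in K(v) : x\notin a\}\ \cup\ \{x_i : v_i.\mn=x_i\}.
\]
By Lemma~\ref{lem:largest}, $z$ is the predecessor of $y$ in the first of these two sets. So line~\ref{ln:return} returns the predecessor of $y$ in $S$.
\end{proof}

\subsection{Amortized Analysis}

\textsc{Search} consists of two reads. For the other operations, what remains is to pay for the repetitions of their loops.

\begin{lemma}\label{lem:amortized}
Each \textsc{Insert}, \textsc{Delete} or \textsc{Predecessor} operation $\op$ has amortized cost $O(\dot c(\op)^2+\log u)$.
\end{lemma}

\begin{proof}
Fix a finite execution. An \emph{attempt} is one iteration of one of the three \textbf{repeat} loops in Figure~\ref{fig:ops}. Every attempt starts by reading $A$, and its \emph{size} is the length of the list it reads there. An attempt of size $k$ takes $O(k+1)$ steps. It \emph{fails} if it finds its \textbf{until} condition false.

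First we count the steps outside failed attempts. An operation $\op$ makes at most two attempts that do not fail, including any that is unfinished when the execution ends. By Observation~\ref{obs:list}, each has size at most $\dot c(\op)$. In addition, an update spends $O(\log u)$ steps in \textsc{TrieUpdate}. By Lemma~\ref{lem:largest}, a \textsc{Predecessor} operation spends $O(\dot c(\op)^2+\log u)$ steps on lines~\ref{ln:largest} and~\ref{ln:return}. Each operation pays for these steps itself.

Now we count the steps in failed attempts. Call a step \emph{disruptive} if it changes $A$, $V[\rt]$, or $V[x]$ for some leaf $x$. Only updates take disruptive steps, and each takes at most five: two on $A$, two at the root and one at its leaf. A failed attempt takes no disruptive step itself, but some disruptive step occurs between its first and last steps. Charge the attempt to the \emph{first} such step.

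Consider a disruptive step $s$ of an update $\uOp$, and let $C$ be the configuration just before $s$. The first step of $\uOp$ is a read, so $\uOp$ is active in $C$ and $\dot c(C)\le\dot c(\uOp)$. Every attempt charged to $s$ is in progress in $C$. These attempts belong to different operations, so there are at most $\dot c(C)$ of them. For each of them, $s$ is the first disruptive step since it read $A$, so the list it read is still the value of $A$ in $C$. By Observation~\ref{obs:list}, its size is at most $\dot c(C)$.

Hence $O(\dot c(\uOp)^2)$ steps are charged to $s$. The update $\uOp$ pays this amount for each of its at most five disruptive steps.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
A binary trie for a universe of size $u$ has a deterministic, linearizable, lock-free implementation from registers and CAS objects in which \textsc{Search} takes $O(1)$ steps in the worst case and each \textsc{Insert}, \textsc{Delete} and \textsc{Predecessor} operation $\op$ has amortized cost $O(\dot c(\op)^2+\log u)$.
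\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:linearizable} and~\ref{lem:amortized}, only lock-freedom remains. Suppose that only finitely many operations complete in some infinite execution. Each process has at most one incomplete operation, so only finitely many operations are invoked. The point contention of each is at most the number of processes. The step bounds then give one finite bound on the lengths of all prefixes of the execution, which is impossible.
\end{proof}

Since $\tilde c(\op)\ge0$, Theorem~\ref{thm:main} implies Ko's theorem as stated in Section~\ref{sec:intro}.

\section{Conclusion}\label{sec:conclusion}

Ko's bounds follow from adding two things to a trie of immutable versions: path compression, and a list of the keys being updated. The proof uses one invariant, one count of tree nodes and one charging argument.

Like Ko's theorem, ours concerns step complexity. Every update modifies the single pointer $A$, and we make no claim about speed in practice. Ko's introduction also mentions a space bound of $O(u+\dot c(C)^2)$. It is not part of his theorem, and we do not claim it for our implementation, in which a delayed operation can prevent an old tree of $\Theta(u)$ records from being reclaimed.

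The quadratic term in Lemma~\ref{lem:amortized} has a clear source: one step can spoil $\dot c$ attempts, each of which handles a list of $\dot c$ keys. It would be interesting to reduce this term while keeping the proof as short.

\end{document}
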